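# Solution discovery for problems in P: faster algorithms and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution discovery problem asks whether $k$ tokens on a graph can be turned into a solution by at most $b$ moves. Grobler et al. [ICALP 2024] classified the discovery variants of shortest path, matching and cut with respect to $k$ and $b$. We strengthen this classification and reverse one of its entries. Edge Cut Discovery in the token jumping model, listed there as W[1]-hard in $b$, can be solved in time $2^{O(b)}n^{O(1)}$. Shortest Path Discovery in the token sliding model can be solved in subexponential time $2^{O(\sqrt b)}n^{O(1)}$, for any number of tokens. A bound of $2^{o(\sqrt b)}n^{O(1)}$ would give a subexponential algorithm for Directed Hamiltonian Path. Finally, all of these discovery problems, also with weights, can be solved in time $2^{O(k)}n^{O(1)}$. All algorithms are deterministic.

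## 1 Introduction

Suppose that many barriers stand on the roads of a region, and that traffic between two towns must be stopped. A minimum cut is easy to compute, but building it may mean relocating almost every barrier. If only a few relocations are affordable, we need a cut that can be obtained cheaply from the present arrangement.

Fellows et al. [8] formalized such questions as *solution discovery*. The input contains $k$ tokens on the vertices or edges of a graph, and a budget $b$. A move takes one token to a free position. This position is arbitrary in the *jumping* model and adjacent in the *sliding* model.

Grobler et al. [11] studied base problems in P. They showed that under sliding the discovery variants of shortest path, matching and cut are fixed-parameter tractable (FPT) in $k$. The budget can be far smaller than $k$. Among the NP-hard problems in their classification, only Shortest Path Discovery is listed as FPT in $b$.

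### 1.1 Our results

> **Result 1** (Theorem 6.3). Edge Cut Discovery in the jumping model can be solved in time $2^{O(b)}n^{O(1)}$.

This problem is stated to be W[1]-hard in [11]. That statement is therefore false unless FPT = W[1]. The gap lies in the transfer of a reduction from vertex cuts to edge cuts. In the graph of [11, Section 6.2], a token on the edge $sx_u$ does not separate $x_u$ from $s$, because $x_u$ still reaches $s$ through $y_{uv}$ and $x_v$.

The same construction underlies the other hardness statements of [11] for Edge Cut Discovery and its red-blue variant. We show by new reductions that these hold on general graphs.

> **Result 2** (Theorem 4.6, Proposition 6.2). Edge Cut Discovery is NP-hard in both models and W[1]-hard in $b$ under sliding. Red-Blue Edge Cut is W[1]-hard in $b$.

So the budget distinguishes edge cuts from vertex cuts, jumping from sliding, and discovery from its red-blue variant.

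> **Result 3** (Theorem 3.3). Shortest Path Discovery in the sliding model can be solved in time $2^{O(\sqrt b)}n^{O(1)}$. This also holds with surplus tokens, when the final configuration only has to contain a shortest path.

The algorithm of [11] guesses the moving tokens and their destinations, which gives a dependence of $2^{O(b\log b)}$. It requires $k=\mathrm{dist}(s,t)+1$.

> **Result 4** (Corollary 5.3). In both models, Shortest Path, Matching, Vertex Cut and Edge Cut Discovery can be solved in time $2^{O(k)}n^{O(1)}$. Within this time one can find a reachable solution of minimum weight.

For paths and matchings, Result 4 uses standard methods. Its substance is the case of cuts, for which [11] relies on Courcelle's theorem.

| | Shortest Path | Matching | Vertex Cut | Edge Cut |
|---|---|---|---|---|
| Sliding, $k$ | $2^{O(k)}$ | $2^{O(k)}$ | $2^{O(k)}$ | $2^{O(k)}$ |
| Sliding, $b$ | $2^{O(\sqrt b)}$ | W[1]-hard [11] | W[1]-hard [11] | W[1]-hard |
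| Jumping, $b$ | in P [11] | in P [11] | W[1]-hard [11] | $2^{O(b)}$ |

*Table 1: The resulting classification, without polynomial factors.*

Improving the order of the exponent in Result 1 or Result 3 would give a subexponential algorithm for Minimum Bisection on cubic graphs or for Directed Hamiltonian Path, respectively. We state these facts as reductions and do not assume the Exponential Time Hypothesis, since a recent preprint [18] reports subexponential algorithms for undirected path problems.

### 1.2 Related work

Later work on solution discovery treats kernelization [12] and logical meta-theorems [4]. Von Bergen et al. [3] study paths with a separate movement graph and surplus tokens. They prove tractability in $k$ and NP-hardness on planar graphs.

Constrained cut problems are usually approached by treewidth reduction [17] or flow-augmentation [13]. Banik et al. [2] combine the latter with a dynamic program of Feige and Mahdian [7] to find vertex cuts that are independent in a linear matroid. Their deterministic dependence is $2^{O(k^4\log k)}$, they state a randomized bound of $2^{O(k\log k)}$, and they ask for $2^{O(k)}$. Kundu et al. [14] obtain the same deterministic bound for cuts of exact weight.

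Section 4.1 takes the recursion on an excess from [17] and the idea of raising the flow from [13]. Lemma 4.2 uses the uncrossing argument for important separators [5, 15]. Section 3 uses representative families [9, 16], in a product form similar to [10].

### 1.3 Organization of the paper

Section 3 treats shortest paths. Section 4 constructs a small grammar for separators and proves hardness for sliding. Section 5 derives the algorithms for parameter $k$. Section 6 treats the jumping model.

## 2 Preliminaries

**Graphs.** Graphs are finite and undirected unless stated otherwise, and $n=|V(G)|$. For a vertex set $X$, we write $N(X)$ and $N[X]$ for its open and closed neighborhoods. Its *boundary* $\delta(X)$ is the set of edges with exactly one end in $X$. We have $\delta(X\triangle Y)=\delta(X)\triangle\delta(Y)$.

A *bond* is a minimal nonempty boundary. It divides one component into two connected parts, and every boundary is a disjoint union of bonds.

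An *edge cut* is an edge set meeting all $s$-$t$-paths. A *vertex cut*, or *separator*, is a subset of $V(G)\setminus\{s,t\}$ with the same property. If $Z$ is a minimal separator, then each vertex of $Z$ has neighbors in the components of both $s$ and $t$ in $G-Z$.

**Solution discovery.** A configuration is a set of $k$ vertices or a set of $k$ edges. The initial configuration is $S$. For sliding, two edges are adjacent if they share an end, so distances between edges are taken in the line graph. We may assume $b\le n^{O(1)}$. The following fact is standard.

**Lemma 2.1.** The least number of slides needed to occupy all elements of a set $A$ is the minimum of $\sum_{a\in A}\mathrm{dist}(a,\pi(a))$ over all injections $\pi:A\to S$.

*Proof.* Following the individual tokens gives the lower bound. For the upper bound, take an unoccupied $a\in A$. Let $q$ be the first occupied element on a shortest path from $a$ to $\pi(a)$. Assign $q$ to $a$. If $q$ was assigned to another element, give that element the former token of $a$. By the triangle inequality, the sum does not grow. Sliding $q$ one step towards $a$ now decreases the sum, and we conclude by induction. ∎

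**Grammars.** A *grammar* is a context-free grammar in which no nonterminal can be derived again from itself. Its size is the total length of its rules. At a constant factor in size, we may assume that right-hand sides have at most two symbols. A word *lists* a set if it contains each element of the set once and nothing else. A grammar lists a set if one of its words does.

**Parameterized complexity.** We refer to [6] for background. We use perfect hash families [1]: in time $2^{O(k)}|U|^{O(1)}$ one can construct a family of maps $U\to[k]$ such that every set of at most $k$ elements is mapped injectively by one of them.

## 3 Shortest paths

In this section tokens slide on vertices, and the goal is to occupy all vertices of some shortest $s$-$t$-path. For $k=\mathrm{dist}(s,t)+1$, this is the problem of [11].

### 3.1 A reduction with quadratic budget

We first record a simplified form of the reduction in [11].

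**Proposition 3.1.** Directed Hamiltonian Path on $m$ vertices reduces in polynomial time to Shortest Path Discovery with $k=m+2$ and $b=m(m+1)$.

*Proof.* For each vertex $v$ of the digraph, create copies $(v,1),\dots,(v,m)$. Join $(u,i)$ to $(v,i+1)$ for every arc $(u,v)$. Join $s$ to the first layer and $t$ to the last. If $\mathrm{dist}(s,t)\ne m+1$, the answer is no. Otherwise, add for each $v$ a vertex $z_v$, connected to every copy of $v$ by a new path of length $m+1$. This creates no new shortest $s$-$t$-path. Put tokens on $s$, $t$ and all $z_v$.

All tokens are needed. The token on $z_v$ has distance at least $m+1$ from every vertex of a shortest $s$-$t$-path, with equality exactly at the copies of $v$. By Lemma 2.1, the budget suffices if and only if some shortest path contains a copy of every vertex. ∎

### 3.2 A subexponential algorithm for parameter $b$

Assume that $b\ge1$ and that $\ell=\mathrm{dist}(s,t)$ is finite. Discard all components other than that of $s$. The *level* of a vertex $v$ is $a(v)=\mathrm{dist}(s,v)$.

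A *plan* on an interval of $\{0,\dots,\ell\}$ assigns to each position $j$ in the interval a vertex $v_j$ of level $j$ and a token $q_j\in S$. Consecutive vertices must be adjacent, the tokens must be distinct, and the *cost* $\sum_j\mathrm{dist}(q_j,v_j)$ must be at most $b$. By Lemma 2.1, we seek a plan on $\{0,\dots,\ell\}$ with $v_\ell=t$. Note that position $j$ costs at least $|a(q_j)-j|$.

**Lemma 3.2.** Fix $i$. There are vectors $x(P)$ and $y(Q)$ of dimension $2^{O(\sqrt b)}$ over a prime field of polynomial size, for all plans $P$ on $\{0,\dots,i\}$ and $Q$ on $\{i+1,\dots,\ell\}$, such that
$$\langle x(P),y(Q)\rangle\ne0\iff P\text{ and }Q\text{ use no common token}.$$
The vector $x(P)$ can be computed in time $2^{O(\sqrt b)}n^{O(1)}$.

*Proof.* A token $q$ is *left*, with *offset* $i+1-a(q)$, if $a(q)\le i$. Otherwise it is *right*, with offset $a(q)-i$. Call a right token used by $P$, or a left token used by $Q$, *displaced*. A displaced token costs at least its offset. A common token is displaced in one of the two plans, so its offset is at most $b$.

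Let $h=\lceil\sqrt b\rceil$. On each side, zone $0$ consists of the tokens of offset at most $h$. For $1\le z\le\lceil\log_2h\rceil$, zone $z$ consists of the tokens with offset in $(2^{z-1}h,2^zh]$. Every common token lies in a zone.

A plan uses at most $m_z=4\cdot2^zh$ tokens of a zone with index $z$. Indeed, at most $2^zh+2h$ positions are within distance $h$ of the levels of the zone. A token used at any other position costs more than $h$, so there are at most $h$ of those.

A plan has at most $c_z=\lfloor4h/2^z\rfloor$ displaced tokens in the zone. For $z=0$ this is the previous bound. For $z\ge1$ it holds because each such token costs more than $2^{z-1}h$.

Thus in each zone $P$ uses at most $\alpha$ tokens and $Q$ at most $\gamma$, where $(\alpha,\gamma)$ is $(m_z,c_z)$ on the left and $(c_z,m_z)$ on the right. Pad the two sets to these sizes, using two disjoint supplies of dummy elements. Identify all tokens and dummies with distinct field elements.

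The Vandermonde determinant of the resulting $\alpha+\gamma$ elements is nonzero exactly when the two sets are disjoint. Laplace expansion writes it as an inner product of dimension $\binom{\alpha+\gamma}{\alpha}$, with one vector depending only on $P$ and the other only on $Q$.

Let $x(P)$ and $y(Q)$ be the tensor products of these vectors over all zones. Their inner product is the product of the determinants. Their dimension is
$$\prod_z\binom{m_z+c_z}{c_z}^2\le\prod_{z\ge0}(2e\cdot4^z)^{8h/2^z}=2^{O(h)}.$$
Each coordinate is a product of minors and can be computed in polynomial time. ∎

**Theorem 3.3.** Shortest Path Discovery in the sliding model, with any number of tokens, can be solved in time $2^{O(\sqrt b)}n^{O(1)}$.

*Proof.* Start with the empty plan. For $i=0,\dots,\ell$, extend every stored plan to position $i$ in all possible ways. Group the results by last vertex and cost. From each group, store a subfamily whose vectors $x(P)$ form a basis of the span of the group. Accept if, at the end, a stored plan ends in $t$. Each group retains $2^{O(\sqrt b)}$ plans, which gives the running time.

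Suppose that a solution exists. We show by induction that for every $i$, some solution begins with a plan stored in step $i$. By the induction hypothesis, some solution consists of a plan $P$ generated in step $i$, followed by a plan $Q$. Since $\langle x(P),y(Q)\rangle\ne0$, some stored plan $P'$ of the same group has $\langle x(P'),y(Q)\rangle\ne0$. It shares no token with $Q$ and has the same last vertex and cost as $P$. Hence $P'$ followed by $Q$ is a solution. ∎

## 4 Vertex/edge cuts

### 4.1 A grammar for small separators

Let $s$ and $t$ be distinct and nonadjacent. Suppose that each edge comes with a set of *permitted* ways to color its two ends with colors from $\{0,1,2\}$. A coloring $\chi$ of $G$ is *valid* if $\chi(s)=1$, $\chi(t)=2$, and every edge is colored in a permitted way. For a separator $Z$, let $\chi_Z$ be $0$ on $Z$, $1$ on the component of $s$ in $G-Z$, and $2$ elsewhere.

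**Theorem 4.1.** In time $2^{O(k)}n^{O(1)}$ one can compute a grammar of size $2^{O(k)}n$ with the following properties.

1. Every word lists $\chi^{-1}(0)$ for some valid coloring $\chi$.
2. Every minimal separator $Z$ with $|Z|\le k$ and $\chi_Z$ valid is listed.

We will decompose $G$ into pieces with $O(k)$ neighbors each. If a piece cannot be split, we route one more path through it, from a neighbor on the $s$-side of $Z$ to a neighbor on the $t$-side. This happens at most $k$ times along a branch. The first lemma finds all these neighbors with $O(k)$ binary guesses in total.

Let $D$ be a directed multigraph with a root $r$, and let $f(Y)$ be the number of arcs leaving $Y$. An *entry* of a set $B$ is a vertex of $B$ with an in-neighbor outside $B$.

**Lemma 4.2.** There is a deterministic procedure, the *guide*, that receives sets $B_1\supseteq B_2\supseteq\cdots$ avoiding $r$, one per round. It asks questions "is $v\in X$?" about an unknown set $X$, in polynomial time per question. A round ends when the guide gives up, or returns an entry of the current set for which the answer was yes.

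Suppose that $f(X)\le k$, that $X$ contains a path from $r$ to $B_d$, and that all answers are true. Then the guide completes $d$ rounds without giving up, and asks at most $3k+2d$ questions.

*Proof.* An $(A,T)$-cut is a set containing $A$ and avoiding $T$. Let $\lambda(A,T)$ be the minimum of $f$ over these cuts. By submodularity, there is a smallest and a largest minimum cut. Both are computable by maximum flow.

The guide keeps disjoint sets $A$ and $T$ from round to round. Initially $A=\{r\}$ and $T=\emptyset$. The set $A$ always avoids the current set $B$. In each step, the guide computes the smallest minimum $(A,T)$-cut $Y$.

*Case 1: $Y$ meets $B$.* By minimality, all of $Y$ is reachable from $A$ inside $Y$. So $Y$ contains an entry $v$ of $B$. Ask about $v$. On yes, return $v$. On no, add $v$ to $T$. This increases $\lambda(A,T)$, because every minimum cut contained $v$.

*Case 2: $Y$ avoids $B$.* Then $\lambda(A,T\cup B)=\lambda(A,T)$. Replace $A$ by the largest minimum $(A,T\cup B)$-cut. Choose an arc from $A$ to a vertex $v\notin A\cup T$, and give up if there is none. Ask about $v$.

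- On no, add $v$ to $T$. The number of arcs from $A$ to $T$ increases.
- On yes with $v\in B$, return $v$.
- On yes with $v\notin B$, add $v$ to $A$. By maximality, $\lambda(A,T\cup B)$ increases. So either $\lambda(A,T)$ increases, or the next step is in Case 1.

Assume now that the answers are true. Then $T$ avoids $X$. We claim that $f(X\cup A)\le k$ throughout. Adding a vertex of $X$ to $A$ does not change $X\cup A$. When Case 2 replaces $A$ by $A'$, the set $(X\cup A)\cap A'$ is an $(A,T\cup B)$-cut. Hence
$$f(X\cup A')\le f(X\cup A)+f(A')-f\big((X\cup A)\cap A'\big)\le f(X\cup A).$$

It follows that $\lambda(A,T)$ and the number of arcs from $A$ to $T$ are both at most $k$. Neither ever decreases. The path in $X$ from $r$ to $B_d$ leaves $A$ and avoids $T$, so the guide never gives up.

At most $2k$ questions increase one of the two quantities, and $d$ questions end a round. Every other question is directly followed by a question of Case 1. There are at most $k+d$ questions of Case 1, so the total is at most $3k+2d$. ∎

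**Pieces.** Let $H\subseteq V(G)\setminus\{s,t\}$. A *route* through $H$ is a walk whose first and last vertices lie in $N(H)$ and whose inner vertices form a nonempty path in $G[H]$. A *piece* $(H,\mathcal P)$ consists of $H$ and a set of routes with disjoint interiors.

A vertex of $N(H)$ is *idle* if it is not an end of a route in $\mathcal P$. The *width* of the piece is $2|\mathcal P|$ plus the number of idle vertices. It is at least $|N(H)|$. For $H'\subseteq H$, the *restriction* of the piece to $H'$ consists of $H'$ and all subwalks of members of $\mathcal P$ that are routes through $H'$.

**Lemma 4.3.** For a piece with $H\ne\emptyset$, one of the following outcomes can be found in polynomial time.

- *Split.* There is a partition $H=H_1\cup C\cup H_2$ with $H_1,H_2\ne H$, with $|C|\le|\mathcal P|$, and with no edge between $H_1$ and $H_2$. Neither of the restrictions to $H_1$ and $H_2$ has larger width than the piece.
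- *Augmentable.* The graph $G[H]$ is connected. For any $u,v\in N(H)$ we can compute a piece $(H,\mathcal P')$ whose multisets of first and last vertices are those of $\mathcal P$, with $u$ and $v$ added respectively.

*Proof.* If $G[H]$ is disconnected, let $H_1$ be one component and let $C=\emptyset$. A route that is lost in a restriction creates at most two idle vertices. So we have a split.

Now let $G[H]$ be connected. For every route, with first vertex $p$ and last vertex $q$, add to $G[H]$ new vertices $\hat p$ and $\hat q$ with neighborhoods $N(p)\cap H$ and $N(q)\cap H$. Let $L$ and $R$ be the sets of all $\hat p$ and all $\hat q$. The routes give $\nu=|\mathcal P|$ disjoint $L$-$R$-paths. Using maximum flows, test whether some set $\hat C$ of $\nu$ vertices meets all $L$-$R$-paths and also meets $H$.

Suppose that $\hat C$ exists, and let $C=\hat C\cap H$. Let $H_1$ consist of the vertices of $H$ reachable from $L\setminus\hat C$ after deleting $\hat C$. Let $H_2=H\setminus(H_1\cup C)$. Each route has exactly one vertex $c$ that corresponds to a member of $\hat C$. Its inner vertices before $c$ lie in $H_1$, and those after $c$ lie in $H_2$.

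If the last vertex $q$ of a route has a neighbor in $H_1$, then $\hat q\in\hat C$. So $N(H_1)$ consists of previously idle vertices and of some of the vertices $p,c$ of the routes. Each route either yields one route from $p$ to $c$ through $H_1$, or is lost and accounts for at most two idle vertices. Hence the width does not grow. For $H_2$, the same argument applies to $c$ and $q$, since a first vertex $p$ with a neighbor in $H_2$ has $\hat p\in\hat C$. We have found a split.

Suppose that $\hat C$ does not exist. Add new vertices $\hat u$ to $L$ and $\hat v$ to $R$ in the same way. A set of at most $\nu$ vertices meeting all $L$-$R$-paths lies on the $\nu$ old paths, so by assumption it avoids $H$. It then misses a path from $\hat u$ to $\hat v$ through $H$, a contradiction. By Menger's theorem there are $\nu+1$ disjoint $L$-$R$-paths. They use all new vertices as ends, so they give $\mathcal P'$. ∎

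Fix a minimal separator $Z$. Let $W$ and $W'$ be the components of $s$ and $t$ in $G-Z$. The *excess* of a piece is
$$|Z\cap H|-\#\{\text{routes starting in }W\}+\#\{\text{routes ending in }W\cup Z\}.$$

**Lemma 4.4.** The excess is nonnegative and does not increase under restriction. Augmenting with $u\in W$ and $v\in W'$ decreases it by one.

*Proof.* For a walk $P$ from $p$ to $q$, let $e(P)$ be the number of its inner vertices in $Z$, minus $[p\in W]$, plus $[q\in W\cup Z]$. Then $e(P)\ge0$, because $N(W)=Z$. Moreover, $e$ is additive when a walk is divided at an inner vertex.

The excess equals $\sum_{P\in\mathcal P}e(P)$ plus the number of vertices of $Z\cap H$ on no route. This gives the first two claims. The third follows from the definition. ∎

*Proof of Theorem 4.1.* Let $D$ have vertices $v^-,v^+$ and an arc $v^-v^+$ for each $v\in V(G)$. For each edge $uv$, add $k+1$ copies of each of the arcs $u^+v^-$ and $v^+u^-$. Define
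$$B(H)=\{v^-:v\in H\}\cup\{v^+:v\in N[H]\}.$$
This set shrinks with $H$, and its entries have the form $v^+$ with $v\in N(H)$. We use two guides on $D$, rooted at $s^-$ and $t^-$.

*The tree.* Each node stores a piece and the states of both guides. The root has the piece $(V(G)\setminus\{s,t\},\emptyset)$. A node with $H=\emptyset$ is a leaf. At any other node, apply Lemma 4.3.

For a split, create two children, with the two restrictions and unchanged guides. An augmentable node is a leaf if its branch already contains $k$ augmentations. Otherwise, pass $B(H)$ to both guides in turn and try all sequences of answers. Discard a sequence if a guide gives up or exceeds $5k$ questions in total since the root. For each remaining sequence, the guides return vertices $u^+$ and $v^+$. Create a child by augmenting with $u$ and $v$.

Every piece has width at most $2k+2$, so every split has $|C|\le k+1$. Label each node with the string of all answers on its branch. There are fewer than $2^{10k+1}$ labels. Every augmentation lengthens the label, and among the children of an augmentable node, no label is a prefix of another. Hence the nonempty sets $H$ at nodes with one label are distinct, and any two are nested or disjoint. So there are $O(n)$ nodes per label.

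*The grammar.* Introduce a nonterminal $\langle x,\psi\rangle$ for each node $x$, with set $H$, and each coloring $\psi$ of $N(H)$. The start symbol belongs to the root, with $s$ colored $1$ and $t$ colored $2$. There are three kinds of rules.

1. $\langle x,\psi\rangle$ produces the empty word if coloring all of $H$ with $1$, or all of $H$ with $2$, is permitted on every edge with an end in $H$.
2. Let $x$ be split, with children $x_1,x_2$. Take any extension $\psi'$ of $\psi$ to $N(H)\cup C$ that is permitted on all edges between $C$ and $N(H)\cup C$. Then $\langle x,\psi\rangle$ produces the vertices of $C$ of color $0$, followed by $\langle x_1,\psi'|_{N(H_1)}\rangle\langle x_2,\psi'|_{N(H_2)}\rangle$.
3. If $x$ is augmentable, then $\langle x,\psi\rangle$ produces $\langle x',\psi\rangle$ for each child $x'$.

The size is $2^{O(k)}n$. By induction, every word of $\langle x,\psi\rangle$ lists the vertices of $H$ of color $0$ in some extension of $\psi$ that is permitted on all edges with an end in $H$. This proves property 1.

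*Completeness.* Let $Z$ be as in property 2. Answer the first guide according to
$$X=\{v^-:v\in W\cup Z\}\cup\{v^+:v\in W\},$$
and the second according to the analogous set for $W'$. Both sets are left by exactly $|Z|\le k$ arcs.

Descend from the root, and enter both children at each split. We maintain that the excess plus the number $j$ of augmentations on the branch is at most $k$. Stop when $H$ is empty, or when the node is augmentable and $H\cap Z=\emptyset$. There $\chi_Z$ is constant and nonzero on $H$, so rule 1 applies.

It remains to continue at an augmentable node with some $z\in H\cap Z$. Paths to $z$ from $s$ through $W$ and from $t$ through $W'$ show that $N(H)$ meets both $W$ and $W'$. By Lemma 4.4 the excess is positive, so $j<k$. The same paths verify the hypothesis of Lemma 4.2 with $d=j+1\le k$.

Both guides therefore stay within $5k$ questions, and they provide $u\in W$ and $v\in W'$. We enter the corresponding child, whose excess is smaller by one. Using restrictions of $\chi_Z$ at all visited nodes gives a derivation that lists $Z$. ∎

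For a word $\omega$, let $\mathrm{odd}(\omega)$ be the set of letters that occur in it an odd number of times.

**Corollary 4.5.** Given a graph and an integer $q$, one can compute in time $2^{O(q)}n^{O(1)}$ a grammar over its edges such that $\mathrm{odd}(\omega)$ is a boundary for every word $\omega$, and every boundary of size at most $q$ is listed.

*Proof.* Replace each edge $e=uv$ by a path $u,e_u,e_v,v$. Permit equal nonzero colors on every edge. In addition, permit $(1,0)$ on $(u,e_u)$ and $(0,2)$ on $(e_u,e_v)$, and likewise with $u$ and $v$ exchanged. In a valid coloring, exactly one of $e_u,e_v$ has color $0$ if $u$ and $v$ have different colors. Otherwise neither has.

For every original edge $st$, apply Theorem 4.1 with terminals $s,t$ and $k=q$, and rename each letter $e_u$ to $e$. Every resulting word lists a boundary.

Consider a bond of size at most $q$ that contains $st$, and let $W$ be its connected side containing $s$. The vertices $e_u$ with $e$ in the bond and $u\in W$ form a minimal separator $Z$, and $\chi_Z$ is valid. So the bond is listed. Finally, let a new start symbol produce any concatenation of at most $q$ words of these grammars. ∎

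### 4.2 Edge cut discovery in the sliding model

**Theorem 4.6.** Edge Cut Discovery in the sliding model is NP-hard, and W[1]-hard with respect to $b$.

*Proof.* We reduce from Multicolored Clique with classes $V_1,\dots,V_\kappa$. Let $K=\binom\kappa2$ and $b=3K$. A *cable* between two vertices consists of $b+1$ new internally disjoint paths of length $b+2$.

For each class $V_i=\{v_1,\dots,v_m\}$, build a *chain* with new vertices $c_0,\dots,c_m$. Add cables from $s$ to $c_0$ and from $c_m$ to $t$. For each $a\in[m]$ and each $j\ne i$, add a *thin* edge with two new ends. Connect one end, the *port* $p(v_a,j)$, to $c_{a-1}$ by a cable. Connect the other end to $c_a$ by a cable.

For each input edge $e=uv$ with $u\in V_i$ and $v\in V_j$, add a vertex $y_e$ adjacent to $s$, $t$, $p(u,j)$ and $p(v,i)$. These four edges form the *star* of $y_e$. Put tokens on all star edges except the edges $y_et$.

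Suppose that a multicolored clique exists. For each of its edges $e$, slide the token on $y_es$ to $y_et$, and slide the other two tokens of the star to the adjacent thin edges. This takes $3K$ slides. Let $X$ consist of $s$, these vertices $y_e$, and the part of each chain before its occupied thin edges. Then every edge of $\delta(X)$ is occupied.

Conversely, suppose that at most $b$ slides produce a cut. The ends of every cable remain connected. So each class $V_i$ has a vertex all of whose thin edges are occupied. Let $u_i$ be the first such vertex along the chain, and call its ports *selected*. There are $2K$ selected ports, and all of them remain connected to $s$.

Consider the token that ends on the thin edge at a selected port $p$. It cannot traverse a whole cable path. Hence its last slide from a star edge to a non-star edge starts on some edge $y_ep$. Assign $y_e$ to $p$. This accounts for $2K$ slides, none of which ends on a star.

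Some slide must end on the star of each assigned vertex $y_e$. Otherwise both $y_ep$ and $y_et$ would be unoccupied at the end, and $s$ would reach $t$. So at most $K$ vertices are assigned. Each is adjacent to only two ports, so each is assigned to both of its ports. The vertex assigned to $p(u_i,j)$ is therefore adjacent to $p(u_j,i)$. Thus $u_1,\dots,u_\kappa$ form a clique. ∎

## 5 Tractability via grammars

The meta-theorem of [11] passes to a rainbow problem, which fixes in advance the token that serves each element. A grammar lets us choose the assignment during the computation.

**Theorem 5.1.** Suppose we are given a grammar of size $\sigma$ over a weighted alphabet $U$, a set $S$ of $k$ tokens, costs $c:S\times U\to\mathbb N\cup\{\infty\}$, and a budget $b$. Among the listed $k$-sets that have a bijection with $S$ of cost at most $b$, one of minimum weight can be found with $2^{O(k)}\sigma(|U|+b)^{O(1)}$ operations.

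*Proof.* Try every map $g:U\to[k]$ of a perfect hash family. For every symbol, all $I\subseteq[k]$ and $J\subseteq S$, and every $b'\le b$, compute the least weight of a word derived from the symbol with two properties:

- $g$ maps its letters, counted with multiplicity, bijectively onto $I$;
- its letters have a bijection with $J$ of cost $b'$.

The values for single letters and for the empty word are immediate. For a rule with two symbols, try all ways of dividing $I$, $J$ and $b'$ between them. This takes $O(9^k(b+1)^2)$ operations per rule. The words considered have no repeated letters, and every listed $k$-set is considered for some $g$. ∎

**Lemma 5.2.** Suppose that $U$ is divided into a constant number of types. The *profile* of a set records how many elements of each type it has. The profiles of all listed sets of size at most $k$ can be computed in time $2^{O(k)}\sigma|U|^{O(1)}$.

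*Proof.* In the previous proof, replace $J$ and $b'$ by the profile. There are $k^{O(1)}$ profiles, and they add under concatenation. ∎

**Corollary 5.3.** In both models, Shortest Path, Matching, Vertex Cut and Edge Cut Discovery, with solutions of size exactly $k$, can be solved in time $2^{O(k)}n^{O(1)}$. Given weights, a reachable solution of minimum weight can be found within the same bound.

*Proof.* For sliding, use distances as costs (Lemma 2.1). For jumping, use $c(q,u)=[q\ne u]$. By Theorem 5.1, it suffices to give a grammar whose listed $k$-sets are exactly the solutions.

For shortest paths, use a nonterminal $\mathsf P_v$ for every vertex, with start symbol $\mathsf P_s$. The rules are $\mathsf P_t\to t$, and $\mathsf P_u\to u\,\mathsf P_v$ for each edge $uv$ with $\mathrm{dist}(v,t)=\mathrm{dist}(u,t)-1$.

For matchings, take each map $g:V(G)\to[2k]$ of a perfect hash family. Use nonterminals $\mathsf M_I$ for $I\subseteq[2k]$, starting from $\mathsf M_{[2k]}$. Let $\mathsf M_\emptyset$ produce the empty word. Add $\mathsf M_I\to e\,\mathsf M_{I\setminus\{g(u),g(v)\}}$ for each edge $e=uv$ whose ends have distinct colors in $I$. Take the union of these grammars.

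For vertex cuts, we may assume that $s$ and $t$ are nonadjacent. Apply Theorem 4.1, forbidding only edges between colors $1$ and $2$. Then append up to $k$ arbitrary letters from $V(G)\setminus\{s,t\}$.

For edge cuts, do the same in the line graph, with two new terminals adjacent to the edges at $s$ and at $t$, respectively. ∎

## 6 The jumping model

Let $(G,s,t,S,b)$ be an instance of Edge Cut Discovery under jumping. A *side* is a vertex set containing $s$ but not $t$. For a side $X$, let
$$\mathrm{need}(X)=\delta(X)\setminus S,\qquad\mathrm{free}(X)=S\setminus\delta(X).$$

**Lemma 6.1.** The instance is a yes-instance if and only if some side $X$ satisfies $|\mathrm{need}(X)|\le\min\{b,|\mathrm{free}(X)|\}$. Equivalently, $|\mathrm{need}(X)|\le b$ and $|\delta(X)|\le k$.

*Proof.* Given such a side, move tokens from $\mathrm{free}(X)$ to the edges of $\mathrm{need}(X)$. Conversely, a reachable cut $C$ contains $\delta(X)$ for some side $X$. Then
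$$|\mathrm{need}(X)|\le|C\setminus S|=|S\setminus C|\le\min\{b,|\mathrm{free}(X)|\}.$$
The second form follows from $|\delta(X)|=|\mathrm{need}(X)|+k-|\mathrm{free}(X)|$. ∎

### 6.1 Hardness

Red-Blue Edge Cut asks for an edge cut of a given size with at most $b$ blue edges.

**Proposition 6.2.** Edge Cut Discovery under jumping is NP-hard. An algorithm with running time $2^{o(b)}n^{O(1)}$ would solve Minimum Bisection on $m$-vertex cubic graphs in time $2^{o(m)}$. Red-Blue Edge Cut is W[1]-hard with respect to $b$.

*Proof.* Let $F$ be a $d$-regular graph on $m$ vertices. We ask whether some set of at most $\kappa$ vertices spans at least $\ell$ edges, where $\ell\le|E(F)|$. This includes Minimum Bisection on cubic graphs. It also includes Clique on regular graphs, which is NP-hard and W[1]-hard in $\kappa$ [6].

Join every vertex of $F$ to $t$ by a blue edge, and to $s$ by $d+1$ paths of length two. Color these paths and $E(F)$ red. If $Q\subseteq V(F)$ spans $e(Q)$ edges, then the smallest boundary of a side that meets $V(F)$ in $Q$ has size
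$$|Q|+(d+1)(m-|Q|)+d|Q|-2e(Q)=(d+1)m-2e(Q).$$
Every such boundary contains exactly $|Q|$ blue edges.

Set $K=(d+1)m-2\ell$. The number $k$ of red edges is at least $K$, so a smaller cut can be padded to size $K$ with red edges. Hence the required set exists if and only if there is a cut of size $K$ with at most $\kappa$ blue edges. This proves the last claim.

For discovery, put tokens on the red edges. Add $k-K$ token-free $s$-$t$-paths of length two, and let $b=\kappa+k-K$. By Lemma 6.1, this instance is equivalent to the original question. Finally, $b=O(dm)$. ∎

### 6.2 A single-exponential algorithm for parameter $b$

The number of tokens is now unbounded, and so is the number of tokens that a side can free. We compute a family of test sides. If none of them is a solution, then we can pass from one test side to any solution while changing only $O(b)$ free tokens at a time. The first solution on the way differs from that test side by a boundary of size $O(b)$.

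**Theorem 6.3.** Edge Cut Discovery in the jumping model can be solved in time $2^{O(b)}n^{O(1)}$.

*Proof.* Let $G_0$ be obtained from $G$ by deleting the edges of $S$. If $G_0$ has no $s$-$t$-path, accept. Otherwise fix such a path $R$.

We try each $p\in[b]$. Call a side $X$ *cheap* if $|\mathrm{need}(X)|\le p$. Call it *good* if it is cheap and $|\mathrm{free}(X)|\ge p$. By Lemma 6.1, it suffices to decide whether a good side exists. Note that $\mathrm{need}(X)$ is the boundary of $X$ in $G_0$. Define
$$\rho(X,X')=|\mathrm{free}(X)\triangle\mathrm{free}(X')|=|\delta(X\triangle X')\cap S|.$$
This distance depends only on $X\triangle X'$.

*A grammar for cheap sides.* Apply Corollary 4.5 to $G_0$ with $q=p$. Keep only the words of length at most $p$ that have an odd number of letters on $R$. To do so, attach to each nonterminal the length and the parity of the word it is to derive. This multiplies the size by $O(p^2)$. Delete all symbols and rules that occur in no derivation of a word, and call the result $\Gamma$.

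Choose a root in every component of $G_0$, taking $s$ in its own component. For a word $\omega$ of $\Gamma$, let $X(\omega)$ be the unique vertex set that contains $s$, contains no other root, and has boundary $\mathrm{odd}(\omega)$ in $G_0$. It has the following properties.

(a) $X(\omega)$ is a cheap side, by the conditions on parity and length.

(b) $X(\omega)\triangle X(\omega')$ is determined by $\mathrm{odd}(\omega)\triangle\mathrm{odd}(\omega')$. Indeed, it has this boundary in $G_0$ and contains no root.

(c) Every cheap side differs from some $X(\omega)$ by a union of components of $G_0$ that do not contain $s$. Indeed, $\Gamma$ lists its boundary in $G_0$.

If $\Gamma$ has no word, then no side is cheap and we pass to the next $p$.

*The tests.* For each nonterminal $\mathsf A$, fix a word $\omega_{\mathsf A}$ derived from it. Also fix words $\alpha_{\mathsf A},\gamma_{\mathsf A}$ such that the start symbol $\mathsf A_0$ derives $\alpha_{\mathsf A}\mathsf A\gamma_{\mathsf A}$. For a string $\eta$ of symbols, let $\bar\eta$ be the word obtained by replacing every nonterminal $\mathsf A$ by $\omega_{\mathsf A}$. The *tests* are the following cheap sides:

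- $X_0=X(\omega_{\mathsf A_0})$;
- $X(\alpha_{\mathsf A}\omega_{\mathsf A}\gamma_{\mathsf A})$ and $X(\alpha_{\mathsf A}\bar\eta\gamma_{\mathsf A})$, for each rule $\mathsf A\to\eta$;
- $X_0\triangle K$, for each component $K$ of $G_0$ that does not contain $s$.

They can be computed in time $2^{O(p)}n^{O(1)}$. If some test is good, accept.

**Claim.** If no test is good but a good side exists, then some good side $X^*$ satisfies $|\delta(X_0\triangle X^*)|\le6p$.

*Proof of the claim.* Every test has fewer than $p$ free tokens. So any two tests have distance less than $2p$.

Let $X$ be good, and choose $\omega$ as in (c). Take a derivation $\mathsf A_0=\eta_0,\eta_1,\dots,\eta_m=\omega$ that applies one rule per step. Every $\bar\eta_j$ is a word of $\Gamma$. By (a), the sides $X(\bar\eta_j)$ are cheap, and they lead from $X_0$ to $X(\omega)$.

A step that applies the rule $\mathsf A\to\eta$ changes the set of odd letters by $\mathrm{odd}(\omega_{\mathsf A})\triangle\mathrm{odd}(\bar\eta)$. The words of the two tests for this rule differ by the same set. By (b), the two consecutive sides have the same distance as these two tests, which is less than $2p$.

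Now pass from $X(\omega)$ to $X$ by flipping the components in (c), one at a time. These components contain neither $s$ nor $t$, so all sets on the way are cheap sides. Flipping $K$ is a step of distance $\rho(X_0,X_0\triangle K)<2p$.

Let $X^*$ be the first good side in the combined sequence. Its predecessor has fewer than $p$ free tokens, so $|\mathrm{free}(X^*)|<3p$. The boundary $\delta(X_0\triangle X^*)$ is the union of $\mathrm{need}(X_0)\triangle\mathrm{need}(X^*)$ and $\mathrm{free}(X_0)\triangle\mathrm{free}(X^*)$. These sets have at most $2p$ and $4p$ edges, respectively. This proves the claim.

*The search near $X_0$.* Divide the edges of $G$ into eight types, according to their membership in $S$, in $\delta(X_0)$, and in $R$. Apply Corollary 4.5 to the whole graph $G$ with $q=6p$. Every listed set is a boundary. So Lemma 5.2 yields exactly the profiles of the boundaries $\delta(Y)$ with at most $6p$ edges.

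The set $\delta(X_0)\triangle\delta(Y)$ is the boundary of a side if and only if $\delta(Y)$ contains an even number of edges of $R$. The sizes of $\mathrm{need}$ and $\mathrm{free}$ for that side are determined by the profile of $\delta(Y)$. Accept if some profile describes a good side.

By the claim, the algorithm accepts if and only if a good side exists for some $p$. Every step takes time $2^{O(b)}n^{O(1)}$. ∎

## Conclusion and future work

The budget parameter is more tractable than the earlier classification suggested. It admits a subexponential algorithm for shortest paths and a single-exponential algorithm for edge cuts under jumping.

Theorem 6.3 uses the fact that undirected boundaries are closed under symmetric difference. It does not extend to directed graphs unless FPT = W[1], since splitting vertices turns Vertex Cut Discovery into the directed arc version. We do not know whether directed cut discovery under sliding admits a $2^{O(k)}n^{O(1)}$ algorithm. We also leave open whether a reachable edge cut of minimum weight can be found in FPT time in $b$ under jumping. The constants in our exponents are large, and we have not optimized them.
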